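# Riemannian manifolds emerge from random graphs weighted by their Ollivier curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ollivier curvature is known to converge to Ricci curvature on random graphs sampled from a given Riemannian manifold. In combinatorial quantum gravity no manifold is given. Graphs are weighted by an action built from their curvature, and a manifold is expected to emerge. Here we prove that this can happen in every dimension $N\ge2$. We consider all graphs with $n$ vertices and bounded degree, and actions in which the energy of a vertex depends only on the Ollivier curvatures of its edges. For every closed Riemannian manifold that an algorithm can approximate, such as the round four-sphere, we construct such an action with two phases. At inverse temperature below a small multiple of $\log n$, the random graph is locally a tree. Above a large multiple of $\log n$, it is connected and $N$-dimensional at all scales, it converges to the manifold, and its mesoscopic Ollivier curvature converges to the Ricci curvature. The condition on the manifold is necessary, and the order $\log n$ is optimal.

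## 1 Introduction

Curvature describes the shape of a space, and in general relativity it also supplies the action that decides which space occurs. Ollivier's curvature [20] makes sense on any graph, so one can ask whether it plays both roles there.

The descriptive role is well established. Van der Hoorn, Lippner, Trugenberger and Krioukov [12] proved that the Ollivier curvature of random geometric graphs on a manifold converges to its Ricci curvature. Later work gave quantitative estimates and global lower bounds [8], and convergence to scalar curvature [10] and to the Einstein-Hilbert action [15]. In all these results the graph is assumed to approximate a manifold from the start.

The second role was one of the motivations of [12]. In combinatorial quantum gravity [22, 23] and in quantum graphity [17], a graph is drawn from a Gibbs measure with a local action. One hopes that on cooling it passes from a random phase to a phase that resembles a smooth manifold. Whether manifolds can emerge spontaneously from such a sum over graphs is singled out in [23] as the central question of the approach.

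Most of the evidence is numerical or heuristic. It suggests that the inverse temperature of the transition diverges with the number of vertices [4], logarithmically in the models of [16]. The rigorous result closest to ours is due to Kelly, Trugenberger and Biancalana [14]: under kinematic constraints, cubic graphs minimizing an Ollivier action converge to a circle. A result of Benjamini and Ellis [2] shows one of the obstacles in higher dimensions. A random unlabelled graph that is forced to look like $\mathbb Z^N$ around every vertex breaks into small components. We know of no curvature action on unconstrained graphs that has been proved to produce a smooth curved space.

In this paper we construct such actions, and we determine exactly which closed manifolds they can produce. The only constraint on the graphs is a bound on the degree. Connectivity, dimension, topology, metric and volume form all come from the action. The main difficulty is entropy. A local action cannot forbid defects, and a few defects could permit a vast number of unwanted graphs. We design rules for which only $n^{O(k)}$ graphs have $k$ defects, and then show that Ollivier curvature can enforce these rules.

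Several ideas come from the theory of tilings. Hierarchical aperiodic patterns that carry a computation go back to Berger and Robinson [21], and our dyadic layer is a variant of Robinson's tiling. Blocks that store and verify their own coordinates appear in [6]. Characterizations by computability are known for tilings and lattice models [7, 9, 11]. There the lattice is fixed, whereas here it has to form by itself. The approximation of a metric by a two-valued conformal one is familiar from homogenization [3, 5].

Section 2 contains the definitions, and Section 3 the results and their limitations. Section 4 describes the construction and derives the main results from four propositions. These are proved in Section 5.

## 2 Notations and definitions

### 2.1 Ollivier-Ricci curvature on graphs

Graphs are finite and simple, and $d_G$ is the hop count distance. Let $m_x$ be the uniform measure on the neighbors of $x$, and let $W_1$ be the Wasserstein distance. The curvature of an edge is
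$$\kappa(x,y)=1-W_1(m_x,m_y).$$
We write $\mathrm{Ric}_G(x)$ for the multiset $\{\kappa(x,y):y\sim x\}$, and $\#(x,y)$ for the number of triangles on the edge $xy$. We use two standard facts:
$$\kappa(x,y)\le\frac{\#(x,y)}{\max(\deg x,\deg y)},\qquad\text{and}\qquad \kappa(x,y)\in\tfrac1\nu\mathbb Z\ \text{ if }\deg x=\deg y=\nu. \tag{1}$$
The first holds because only mass on common neighbors can stay in place [13]. The second holds because some optimal transport plan is a bijection.

### 2.2 Curvature actions

Let $\mathcal G_{n,\Delta}$ be the set of isomorphism classes of graphs, connected or not, with $n$ vertices and maximum degree at most $\Delta$. For fixed $\Delta$, only finitely many multisets $\mathrm{Ric}_G(x)$ occur.

**Definition 2.1.** A *curvature action* is a function
$$H(G)=\sum_{x\in G}f(\mathrm{Ric}_G(x)),$$
where $f$ is integer-valued and does not depend on $n$. Its *Gibbs measure* $\mathbb P_{n,\beta}$ gives each $G\in\mathcal G_{n,\Delta}$ probability proportional to $e^{-\beta H(G)}$.

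By interpolation, $f$ is a polynomial in the traces $\sum_{y\sim x}\kappa(x,y)^j$, $0\le j\le\Delta$. Curvature actions are thus discrete analogues of gravitational actions that are polynomial in the Ricci tensor. The action in [23] is a multiple of the trace with $j=1$.

### 2.3 Continuum limits

Throughout, $\mathcal M$ is a smooth, closed, connected Riemannian manifold of dimension $N\ge2$. We scale it to have diameter one and give it the normalized volume measure. For a connected graph, $[G]$ denotes its vertex set with the metric $d_G/\operatorname{diam}G$ and the uniform measure.

Convergence refers to the Gromov-Hausdorff-Prokhorov distance $d_{GHP}$. This is the infimum of all $\varepsilon$ for which there are a correspondence of distortion at most $2\varepsilon$ and a coupling that gives it mass at least $1-\varepsilon$ [18]. For finite spaces with rational data it can be computed exactly, by finitely many linear programs.

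On $[G]$ or $\mathcal M$, let $m_x^\delta$ be the normalized measure of the ball of radius $\delta$ around $x$. As in [12], the mesoscopic curvature is
$$\kappa_\delta(x,y)=1-\frac{W_1(m_x^\delta,m_y^\delta)}{d(x,y)}.$$

**Definition 2.2.** $\mathcal M$ is *limit computable* if some algorithm outputs a sequence of finite metric measure spaces, with rational distances and weights, that converges to $\mathcal M$. No rate is required.

This holds for every closed submanifold of Euclidean space defined by polynomials with rational coefficients, as one sees by taking fine lattice points in thin tubes around it. Round spheres, square flat tori and complex projective spaces are examples.

## 3 Main results

### 3.1 Graphs at low temperature

**Theorem 3.1.** *Let $\mathcal M$ be limit computable. There are a degree bound $\Delta$, a curvature action $H$, constants $b_1,c,L>0$ and a sequence $\varepsilon_n\to0$ with the following properties. If $n$ is large and $\beta\ge b_1\log n$, then*
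$$\mathbb P_{n,\beta}(G\text{ minimizes }H\text{ on }\mathcal G_{n,\Delta})\ge1-1/n.$$
*Every sequence of minimizers $G_n\in\mathcal G_{n,\Delta}$ satisfies the following as $n\to\infty$.*

1. *$G_n$ is connected, $\operatorname{diam}G_n=(c+o(1))n^{1/N}$, and $[G_n]\to\mathcal M$.*
2. *$G_n$ is $(L,L)$-quasi-isometric to $(\mathcal M,n^{1/N}d_{\mathcal M})$. In particular, balls of every radius $1\le R\le\operatorname{diam}G_n$ have $\Theta(R^N)$ vertices.*
3. *There are maps $\pi_n:[G_n]\to\mathcal M$ with distortion $o(1)$ such that, whenever $\varepsilon_n\le\delta_n\to0$,*
$$\max_{x,y}\left|\frac{2(N+2)\kappa_{\delta_n}(x,y)}{\delta_n^2}-\mathrm{Ric}(\mathbf v,\mathbf v)\right|\to0.$$
*The maximum is over pairs at distance between $\delta_n/2$ and $\delta_n$ in $[G_n]$, and $\mathbf v$ is the unit vector at $\pi_n(x)$ pointing to $\pi_n(y)$.*

The hypothesis cannot be weakened.

**Theorem 3.2.** *Let $H$ be any curvature action, let $b$ be a positive integer, and let $G_n$ have law $\mathbb P_{n,b\log n}$. If $G_n$ is connected with probability tending to one and $[G_n]\to\mathcal M$ in probability, then $\mathcal M$ is limit computable.*

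### 3.2 Graphs at high temperature

**Theorem 3.3.** *Let $\Delta\ge3$, let $H$ be any curvature action, and fix $R\ge1$ and $\varepsilon>0$. There is $b_0>0$ such that, if $0\le\beta\le b_0\log n$, then with probability tending to one all but $\varepsilon n$ vertices have the same ball of radius $R$ as the $\Delta$-regular tree.*

For large $R$ this is incompatible with part 2 of Theorem 3.1. So our actions pass from a random phase to a geometric phase at $\beta=\Theta(\log n)$, and no curvature action has such a geometric phase at $\beta=o(\log n)$.

### 3.3 Summary, comments, caveats, and outlook

Theorems 3.1 and 3.2 show that the closed manifolds arising as continuum limits of curvature actions are exactly the limit computable ones. Ollivier curvature enters twice. On single edges it defines the action, and at mesoscopic scales it recovers the Ricci curvature of the space that emerges.

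The action is engineered. It depends on $\mathcal M$, the bound $\Delta$ is very large, and we prove nothing about a geometric phase for the linear action of [22, 23]. Our geometric phase is concentrated on ground states, so it has no macroscopic fluctuations. We give no rate of convergence and do not describe the range between $b_0\log n$ and $b_1\log n$. As in [2], each isomorphism class is counted once. The proof does not cover labelled graphs, whose weights differ by symmetry factors. It would be interesting to know whether a function of the scalar curvature $\sum_{y\sim x}\kappa(x,y)$ alone is enough.

## 4 Proof overview

We first approximate $\mathcal M$ by patterns on a cubical grid. We then expand each cell of the grid into a large block of labelled sites, which verifies its own place in the pattern. The resulting structures are rigid, and few structures are close to being correct. Finally we encode them as plain graphs whose curvature reveals the labels. Constants $C$ depend only on the construction and may change from line to line.

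### 4.1 Approximating the manifold by patterns

Take the barycentric subdivision of a smooth triangulation of $\mathcal M$. The vertices of each $N$-simplex are naturally numbered $0,\dots,N$, which identifies the simplex with $\{x\ge0:\sum x_i\le1\}$. Identify $[0,1]^N$ with this simplex by fixing $0$, sending every other vertex $x$ to $x/\|x\|_1$, and extending linearly on each region where the coordinates have a fixed order.

This identifies $\mathcal M$, by a piecewise smooth bi-Lipschitz map, with a space $X$ made of $q$ unit cubes. Each face $F=(i,\pm)$ of a cube $Q$ is glued by the identity to the face $F$ of another cube $\sigma_F(Q)$. Let $d_X$ be the length metric given by the $\ell^1$ norm. Fix an integer $\lambda$ and an odd integer $W$ with
$$3d_X\le\lambda d_{\mathcal M}\le Wd_X. \tag{2}$$
Fix an integer $A\ge2$ such that the density of normalized volume with respect to normalized Lebesgue measure lies in $[1/A,A]$.

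Cut every cube into $K^N$ equal closed *cells*, indexed by $z\in\{1,\dots,K\}^N$. A *pattern* $\omega$ of order $K$ gives each cell a cost $w\in\{3,W\}$ and a mass $a\in\{1,A^2\}$, with exactly $\lfloor qK^N/(A+1)\rfloor$ cells of mass $A^2$. The total mass is then $M_K=AqK^N+O(1)$.

Let $d_\omega$ be the length metric with line element $w\|dx\|_1$, where the least cost applies on common faces. Let $Y_\omega$ be the set of corners of the cells, with the metric $d_\omega/\lambda$ and with the normalized mass of each cell placed at its lowest corner.

**Proposition 4.1.** *If $\mathcal M$ is limit computable, there is a computable sequence of patterns $\omega_K$ of order $K$ such that $Y_{\omega_K}\to\mathcal M$.*

### 4.2 Models

The *name* of a cell is a positive integer that codes $(K,Q,z)$. Its *data* consist of $2N+1$ *registers* and finitely many *constants*. The registers hold its own name and the names of the cells across its $2N$ faces. The constants are $Q$, its cost and mass in $\omega_K$, the list of its faces that lie on the boundary of $Q$, and a flag that is set when $z_N\le\sqrt K$.

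Counter machines are universal [19]. We run one as a one-head Turing machine with one track per counter, so that every track always reads $1\cdots10\cdots0$. The registers are its initial counters and the constants determine its initial state. It works in two phases.

First it decides whether the input is the data of a cell, and rejects forever if not. Let $T(K)$ be a computable nondecreasing bound for the names of the cells of order at most $K$ and for the time at which this phase ends on their data. Second, on a cell of order $K$, it stays in accepting states while it computes $10T(7K)$ and counts this number down. After that it rejects forever.

Call $(K,p)$ *admissible* if $p=2^j-1$ for some $j$, all names of order $K$ are at most $p$, and the machine is in an accepting state at time $p$ for every cell of order $K$. Each $K$ is admissible with only finitely many $p$. A pair with $p=2^j-1$ is admissible whenever
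$$T(K)\le p\le10T(7K). \tag{3}$$

For an admissible pair put $m=Kp$. In each cube separately, choose integers $0\le c_1,\dots,c_N\le m$ with $c_N\le\lfloor\sqrt K\rfloor p$. They will adjust the number of vertices.

The corresponding *model* has *sites* $(Q,y)$ with $y\in\{1,\dots,m\}^N$. The shifts $S_i:y\mapsto y+e_i$ link sites within a cube. A site $(Q,y)$ on the face $F$ has a *mirror link* $t_F$ to $(\sigma_F(Q),y)$. Each cell corresponds to a *block* of $p^N$ sites, with coordinates $x\in\{1,\dots,p\}^N$. A shift link is *inner* if it stays in a block, and a *wall link* otherwise. We write $s_i$ for the restriction of $S_i$ to inner links.

Each site carries a label from a fixed finite alphabet, with the following layers.

1. The constants of its cell, and the kinds of its $2N$ links.
2. The *diagonals* $\operatorname{sign}(x_1-x_i)$, for $2\le i\le N$.
3. For each register, with value $R$, the indicators of $x_1\le R$ and of $x_2\le R$.
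4. The content of tape position $x_1$ at time $x_2$, where the run starts at time $1$. This includes the state if the head is there, and otherwise the side on which the head lies.
5. The *dyadic layer*. Let $\alpha_1,\alpha_2$ be the 2-adic valuations of $x_1,x_2$. The layer holds the parities of $x_1,x_2$, together with
$$h=\lfloor x_1/2^{\alpha_2}\rfloor,\quad u=\lfloor x_2/2^{\alpha_1}\rfloor\pmod4,\qquad \eta=\lfloor x_2/2^{\alpha_2+1}\rfloor,\quad\zeta=\lfloor x_1/2^{\alpha_1+1}\rfloor\pmod 2. \tag{4}$$
It also holds the incoming values $h^-=\lfloor(x_1-1)/2^{\alpha_2}\rfloor$ and $u^-=\lfloor(x_2-1)/2^{\alpha_1}\rfloor$ modulo $4$.
6. The vector $y$ modulo a constant $P$, chosen in Section 4.4.
7. The indicators of $y_i\le c_i$, for $1\le i\le N$.

The *padding* of a site is the number of indices $i$ with $y_i\le c_i$ and $y_{i+1}=\dots=y_N=1$. The total padding of a cube is $\sum_ic_im^{i-1}$. A site with $y=(1,\dots,1)$ is an *origin*. Both notions can be read from the label.

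### 4.3 Rigidity and entropy

A *configuration* is any finite set of labelled sites with partial injections $S_i$ and partial involutions $t_F$, in which every shift link is declared inner or wall. A site is *correct* if its neighborhood of radius three is isomorphic to that of a site in some model.

**Proposition 4.2.** *A nonempty configuration in which every site is correct has at least $q$ origins. It has exactly $q$ if and only if it is a model.*

A *marked configuration* also has a set of marked sites, which must contain all origins and all incorrect sites.

**Proposition 4.3.** *For $n\ge2$ there are, up to isomorphism, at most $n^{Ck}$ marked configurations with at most $n$ sites and at most $k$ marks.*

### 4.4 From models to curvature actions

We turn a model into a graph in three steps.

**Stars.** Replace a site of cost $w$ and mass $a$ by a *star*. It has a center, $2N$ arms of $(w-1)/2$ vertices each, and a tail that brings its size to $NWa$. For each link, join the tips of the two corresponding arms. Color each vertex by the label of its site and its position in the star. Call this colored graph $\Lambda$. A link between sites of costs $w,w'$ becomes a path of length $(w+w')/2$ between their centers.

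Choose $r$, depending only on $N,W,A$, so that the $r$-ball of any vertex contains all stars within four links. Put $P=3r+1$. Then distinct vertices within distance $3r$ have different colors. The *type* of a vertex is the isomorphism class of its rooted colored $r$-ball. There are finitely many types.

**Powers.** Join all pairs of vertices at distance at most $r$ in $\Lambda$. To each vertex $x$, of type $\tau$, attach a triangle $xx'x''$ whose two new vertices get new types $\tau'$ and $\tau''$. We call the vertices of this graph *hubs*. The degree $j_\tau$ of a hub depends only on its type, and $2\le j_\tau\le J$ for a constant $J\ge N$.

**Cliques.** For each hub of type $\tau$ add $l_\tau=\nu_\tau-j_\tau$ new vertices, its *mates*, which form a clique together with it. The hub then has degree $\nu_\tau$.

For the unprimed and singly primed types choose integers $\nu_\tau\ge100J$, any two of which differ by a factor of at least $10J$. Then choose $\nu_{\tau''}$ so that the cliques of $x,x',x''$ have $E$ vertices in total, plus the padding of the site if $x$ is a center. Take the constant $E$ so large that every $\nu_{\tau''}$ is at least $10J$ times all the degrees chosen before. The degrees of any two different types then differ by more than $2J+1$.

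The result is a *model graph*. The same recipe applies to any configuration whose star graph has only $r$-balls that occur in models. A model graph has
$$n=ENW\,M_K\,p^N+\text{total padding} \tag{5}$$
vertices. Let $\Delta$ be the largest $\nu_\tau$. Call a vertex of an arbitrary graph *good* if its multiset of curvatures occurs in some model graph, and *bad* otherwise. Define $f=q+1$ on the multisets of bad vertices, $f=1$ on those of centers of origins in model graphs, and $f=0$ on all others. This defines $H$.

**Proposition 4.4.**

1. *Model graphs have $H=q$. A graph without bad vertices is the graph of a configuration in which every site is correct, and $H$ counts its origins.*
2. *The graphs in $\mathcal G_{n,\Delta}$ with $H\le k$ can be mapped, at most $n^{Ck}$ to one, to marked configurations with at most $n$ sites and at most $Ck$ marks.*

### 4.5 Proof of the main results

*Proof of Theorem 3.1.* We first show that model graphs exist for every large $n$. Put $\bar m=(n/(ENWAq))^{1/N}$, and let $K_1$ be the largest integer with $K_1T(K_1)\le\bar m$. Choose $p=2^j-1$ in $[2\bar m/K_1,5\bar m/K_1]$. Let $K$ be the largest integer with $ENWM_Kp^N\le n$. Then $K=\bar m/p+O(1)$, so $K_1/6\le K\le K_1$ and
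$$T(K)\le p\le10T(K_1+1)\le10T(7K).$$
By (3) the pair is admissible. The number of missing vertices is $O(K^{N-1}p^N)=O(pm^{N-1})$. It can be written as $\sum_ic_im^{i-1}$ with $c_i<m$ for $i<N$ and $c_N=O(p)$, so the padding of one cube supplies it.

A graph with a bad vertex has $H>q$. By Propositions 4.2 and 4.4, the minimum of $H$ is therefore $q$, and the minimizers are exactly the model graphs with $n$ vertices. By Propositions 4.3 and 4.4, at most $n^{Ck}$ graphs have $H=k$. With $b_1=C(q+1)+2$ we obtain
$$\mathbb P_{n,\beta}(H>q)\le\sum_{k>q}n^{Ck}e^{-\beta(k-q)}\le\sum_{j\ge1}n^{-2j}\le\frac1n.$$

Now take any sequence of model graphs with $n\to\infty$. Then $K\to\infty$, since each $K$ allows finitely many $p$. Also $p\to\infty$, since $p$ bounds $qK^N$ different names. The total padding is $o(m^N)$, so $m\sim\bar m$ by (5).

Place each site at the center of its subcube of side $1/m$ in $X$. For centers of stars we claim that
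$$m\,d_{\omega_K}\le d_\Lambda\le m\,d_{\omega_K}+O(K+p). \tag{6}$$
The lower bound holds link by link. For the upper bound, move each endpoint to a corner of its block, at cost $O(p)$. By Lemma 5.1 below, the two corners are joined by a $d_{\omega_K}$-shortest path made of $O(K)$ edges of cells. Follow each edge inside the cheapest adjacent block. Changing blocks at a corner costs $O(1)$.

Distances in $G_n$ equal $d_\Lambda/r+O(1)$, and every vertex is within bounded distance of a center. Apart from padding, each block contributes a number of vertices proportional to its mass. By (6), the graph $G_n$ with distances multiplied by $r/(\lambda m)$ is at distance $o(1)$ from $Y_{\omega_K}$. Proposition 4.1 now gives part 1.

Lemma 5.1 for the grid of mesh $1/m$ with constant cost gives $d_\Lambda\le Cm\,d_X+C$. Together with $d_\Lambda\ge3m\,d_X$ and (2), this proves part 2.

For part 3, choose $\pi_n$ from an almost optimal correspondence. Its distortion tends to zero, and the image of the uniform measure converges weakly to normalized volume. Spheres in $\mathcal M$ have volume zero. Hence, if $\pi_n(x_n)\to z$ and the radii converge to some $\delta>0$, the images of the ball measures at $x_n$ converge to $m_z^\delta$. Applying $\pi_n$ changes $W_1$ by at most its distortion. By compactness,
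$$\kappa_\delta(x,y)-\kappa_\delta(\pi_nx,\pi_ny)\to0$$
uniformly over minimizers, over $\delta$ in any compact subset of $(0,1]$, and over pairs at distance between $\delta/2$ and $\delta$. A diagonal argument gives $\varepsilon_n\to0$ such that this difference and the distortion are at most $\delta^3$ for all $\delta\in[\varepsilon_n,1]$.

By [20, Example 7], if $z'\ne z$ lies within distance $2\delta$ of $z$ in the unit direction $\mathbf v$, then
$$\kappa_\delta(z,z')=\frac{\delta^2\,\mathrm{Ric}(\mathbf v,\mathbf v)}{2(N+2)}+O(\delta^3),$$
uniformly on the compact manifold $\mathcal M$. This proves part 3. ∎

*Proof of Theorem 3.2.* The function $f$ is a finite table and the weights $n^{-bH}$ are rational. So we can compute a connected $G\in\mathcal G_{n,\Delta}$ that minimizes $\mathbb E\min\{1,d_{GHP}([G],[G_n])\}$, where a disconnected $G_n$ contributes $1$. The hypothesis makes this minimum tend to zero. By the triangle inequality, the computed spaces $[G]$ converge to $\mathcal M$. ∎

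*Proof of Theorem 3.3.* For even $\Delta n$ there are at least $C^{-n}n^{\Delta n/2}$ labelled $\Delta$-regular graphs [1]. Adding an isolated vertex if needed, we get $|\mathcal G_{n,\Delta}|\ge C^{-n}n^{(\Delta/2-1)n}$.

Call a vertex of degree less than $\Delta$, or a cycle of length at most $2R+1$, a *flaw*. If the conclusion fails, a greedy choice gives $\gamma n$ vertex-disjoint flaws, for some $\gamma=\gamma(\varepsilon,R,\Delta)>0$. We count such graphs.

The components with at most $4/\gamma$ vertices can be chosen in $C^n$ ways. Suppose the other components have $n'$ vertices in total. They contain at least $\gamma n-(n-n')$ of the flaws. Delete an edge from each chosen cycle in them, and take a spanning forest of what remains. The number of remaining edges outside the forest is at most
$$\Big(\frac\Delta2-1\Big)n'+\frac{\gamma n}4-\frac{\gamma n-(n-n')}2\le\Big(\frac\Delta2-1-\frac\gamma4\Big)n.$$
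There are $C^n$ choices for the unlabelled forest and for the number of extra edges at each vertex. Each extra edge then has at most $n$ choices. The deleted edges join vertices at distance at most $2R$, which gives another $C^n$ choices.

The exceptional graphs thus form a fraction at most $C^nn^{-\gamma n/4}$ of $\mathcal G_{n,\Delta}$. Gibbs weights differ by a factor of at most $e^{2\beta\|f\|_\infty n}$, so any sufficiently small $b_0$ works. ∎

## 5 Proofs

### 5.1 Patterns

**Lemma 5.1.** *Between corners of cells, $d_\omega$ equals the shortest path distance along the edges of the cells.*

*Proof.* Take the distance along edges from a fixed corner, and extend it multilinearly to each cell. The extension is continuous on $X$. Its partial derivatives in a cell are averages of difference quotients along edges of that cell, so they are bounded by the cost of the cell. The extension is therefore 1-Lipschitz for $d_\omega$. The other inequality is clear. ∎

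*Proof of Proposition 4.1.* Let $Z_K\to\mathcal M$ be the computable sequence of Definition 2.2. Let $\omega_K$ be the first pattern of order $K$ that minimizes $d_{GHP}(Y_\omega,Z_K)$. This is computable by Lemma 5.1. It suffices to show that some sequence of patterns converges to $\mathcal M$. Masses and costs can be chosen separately.

For the masses, fix a fine partition of the cubes into boxes. In each box, choose the proportion of heavy cells so that the mean mass approaches $A$ times the mean volume density, which lies in $[1,A^2]$. The overall proportion of heavy cells tends to $1/(A+1)$, so changing $o(K^N)$ cells gives the required number. Refining the partition slowly gives weak convergence to the volume.

For the costs, put $d=\lambda d_{\mathcal M}$ and fix $\varepsilon>0$. Join each pair of points of a finite $\varepsilon$-net by a polygonal curve whose $d$-length exceeds their distance by at most $\varepsilon$. We may take these curves in general position, so that they meet each other and the faces of the cubes in finitely many points. Remove tiny neighborhoods of these points and of the vertices of the curves. We are left with finitely many disjoint closed segments inside the cubes. Any two points $x,y$ are joined by some of these segments, of total $d$-length at most $d(x,y)+C\varepsilon$, and by connecting pieces of total $d_X$-length at most $C\varepsilon$.

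For a segment $I$, choose signs so that $\psi(x)=\sum\pm x_i$ measures $\ell^1$ arclength along $I$. Since the cubes are glued by the identity, $\psi$ is a 1-Lipschitz function on all of $(X,d_X)$. Cut $I$ into pieces of length about $K^{-1/2}$. By (2), each piece can be split into a fast interval and a slow interval such that
$$3\,|\text{fast}|+W\,|\text{slow}|=\text{the }d\text{-length of the piece}.$$
The cells that meet a fast interval form the *highway* of $I$. Give cost $3$ to all highways and cost $W$ to all other cells. Following the segments gives $d_\omega\le d+C\varepsilon$.

For the lower bound, consider a curve between points $x,y$ of the highway of $I$ that meets no other highway. It pays cost $W$ except where $\psi$ is within $N/K$ of its values on the $O(K^{1/2})$ fast intervals. Its length is thus at least the $d$-length of the corresponding part of $I$, minus $O(K^{-1/2})$. This is at least $d(x,y)-O(K^{-1/2})$.

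A curve that avoids all highways has $d_\omega$-length at least its $d$-length, by (2). For large $K$, different highways are separated by a distance independent of $K$. A shortest curve therefore splits into $O_\varepsilon(1)$ curves of these two kinds, and $d_\omega\ge d-O_\varepsilon(K^{-1/2})$. Now let $\varepsilon\to0$ slowly. ∎

### 5.2 Local rules

The following rules hold in every model, and hence at every correct site.

**(R1)** There is exactly one link in each of the $2N$ directions, of the kind recorded in the label. Two links along different axes, not both mirror links, span a square whose opposite sides have the same kind and direction.

**(R2)** The constants do not change along inner links. They determine which of the other links are mirror links.

**(R3)** The $i$-th diagonal is nondecreasing along $s_1$, nonincreasing along $s_i$, and constant along the other inner links. Along $s_1$ and $s_i$ it neither skips nor repeats $0$. It is $\le0$ where $s_1^{-1}$ or $s_i$ is undefined, and $\ge0$ where $s_1$ or $s_i^{-1}$ is undefined. At a zero $v$, the site $s_1v$ exists if and only if $s_iv$ does, and then $s_1s_iv$ is a zero. The same holds for the inverse shifts.

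**(R4)** A register indicator is nonincreasing along inner links of its own axis and constant along the other inner links. The two indicators of a register agree at zeros of the diagonal with $i=2$. Across a wall or mirror link in direction $F$, the register for $F$ agrees with the name register on the other side. Here one compares indicators for an axis different from that of $F$.

**(R5)** The machine layer is constant along $s_3,\dots,s_N$ and follows the transition rule along $s_2$. Where $s_2^{-1}$ is undefined, it shows the initial tape and state given by the registers and constants. Where $s_2$ is undefined, a head is in an accepting state.

**(R6)** Layer 6 increases by $e_i$ along $S_i$, and its $i$-th coordinate is $1$ where $S_i^{-1}$ is undefined. The $i$-th indicator of layer 7 is nonincreasing along $S_i$ and constant along the other shifts. The $N$-th vanishes where the flag is not set.

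The dyadic layer is constant along $s_3,\dots,s_N$. Call $s_1$-lines *rows* and $s_2$-lines *columns*. We regard $h$ and $\eta$ as the counter and bit of the row, and $u$ and $\zeta$ as those of the column. A counter *steps* at a site if it exceeds its incoming value by one modulo $4$. Otherwise it equals its incoming value.

**(D1)** The parities are those of coordinates. Each line passes its counter to the next site and keeps its bit.

**(D2)** Either both counters step, to $h=1+2\zeta$ and $u=1+2\eta$, or exactly one steps, to an even value.

**(D3)** If $h$ steps to $2$, then $u\equiv\eta\pmod2$. If $u$ steps to $2$, then $h\equiv\zeta\pmod2$.

**(D4)** On an odd line the counter steps at every site, and it is odd exactly at the odd transversal lines.

**(D5)** A line begins with incoming counter $0$ and ends with an odd counter. It begins and ends on odd transversal lines.

### 5.3 Grids with defects

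A *grid system* is a finite set with partial injections $s_1,\dots,s_N$ and a set of marked sites, such that at each unmarked site any two links along different axes span a square. It is *anchored* if every component contains a mark. By (R1), both $(S_i)$ and $(s_i)$ make a marked configuration into a grid system. Write $s^\xi=s_N^{\xi_N}\cdots s_1^{\xi_1}$, and let $\rho(v)$ be the distance from $v$ to the marks.

**Lemma 5.2.**

1. *If $\rho(v)<\infty$, then $v=s^\xi z$ for a mark $z$ and some $\xi$ with $\|\xi\|_1=\rho(v)$. The steps of $\xi$ may be taken in any order, and always give a shortest path from the marks to $v$.*
2. *If $\rho(v)>NR$, then $\xi\mapsto s^\xi v$ is defined on a box in $[-R,R]^N$ and commutes with the shifts. Each side of the box either lies on the boundary of $[-R,R]^N$ or has no outgoing links.*
3. *In a component without marks, each $s_i$ is either a permutation or has as its orbits paths of a common length. If the second case holds for all $i$, the component is a box.*

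*Proof.* On a shortest path from the marks, only the first site is marked. Two consecutive steps along different axes can therefore be exchanged, and the result is again a shortest path. Opposite steps cannot both occur, since they could be brought together and cancelled. This proves part 1. Part 2 follows by filling in squares one at a time.

For part 3, the square rule shows that the numbers of possible $s_i$-steps and $s_i^{-1}$-steps from a site do not change under the other shifts. When these numbers are finite they define a coordinate. If all of them are finite, a path between two sites with equal coordinates can be reordered and cancelled, so the two sites coincide. ∎

Call a layer *tame* if there are axes $i\ne j$ such that at unmarked sites:

- it is constant along the other axes;
- it is monotone along $s_i$, for a fixed partial order on its values;
- its value at $s_jv$ is a fixed function of its values at $s_i^{-1}v,v,s_iv$, where a missing site counts as a special value.

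Layers 2, 3 and 4 and the constants consist of tame layers for $(s_i)$. For the machine, this is the reason for using counters: every track is monotone, and so is the position relative to the head. Layer 7 consists of tame layers for $(S_i)$.

A *leaf* transversal to axis $i$ is a component for the links along the other axes.

**Lemma 5.3.** *Consider anchored grid systems with at most $n$ sites and $k$ marks, where $n\ge2$.*

1. *The sites where $s_i$ or $s_i^{-1}$ is undefined lie in at most $Ck$ leaves transversal to axis $i$.*
2. *There are at most $n^{Ck}$ such systems up to isomorphism.*
3. *On a given system, a tame layer has at most $n^{Ck}$ possible assignments.*

*Proof.* Take $i=N$. Call a leaf *singular* if it contains a mark or an $s_N^{\pm1}$-neighbor of one, and *regular* otherwise. There are at most $3k$ singular leaves.

On a regular leaf, $s_N$ is defined everywhere or nowhere, by the square rule. If it is defined, its image has no marks. The square rule at the image then shows that $s_N$ is an isomorphism onto a whole leaf. The same holds for $s_N^{-1}$. So the regular leaves form *stacks* of consecutive isomorphic leaves. As the system is anchored, each stack is attached at one or both ends to a singular leaf, of which its leaves are copies. There are at most $6k$ stacks. This proves part 1.

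We prove part 2 by induction on $N$. For $N=0$ every site is marked. In general the singular leaves, with the marks and their $s_N^{\pm1}$-neighbors marked, form an anchored system of dimension $N-1$. Specify this system, the original marks, and the positions and heights of the stacks. There are $n^{Ck}$ choices. They determine everything except $s_N$ on the singular leaves and on the tops of the stacks.

The marks cut these $O(k)$ leaves into $O(k)$ connected unmarked pieces. On such a piece, the square rule determines $s_N$ from its value at one site. Specify these values and the values at the marks, again in $n^{Ck}$ ways.

For part 3, use Lemma 5.2 with the steps along axes $i,j$ taken first. It shows that the layer is determined by its values on the $(i,j)$-planes through the marks and at the neighbors of the marks. These planes form an anchored system of dimension two. Decompose it into singular $s_i$-lines and stacks as above. Specify the layer on the singular lines and on the lowest line of each stack. Apart from the marks, these lines consist of $O(k)$ unmarked paths or cycles. By monotonicity, each has at most $n^C$ assignments. The rule along $s_j$ determines the rest. ∎

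### 5.4 The dyadic layer

This layer excludes flat tori, which would otherwise have zero energy. We must also show that it adds little entropy.

Consider a rectangle in $\mathbb Z^2$ labelled according to (D1)–(D4). Declare some sides *closed*, and require (D5) there. The other sides are *open*. Given a numbering of the rows and columns by consecutive integers, the *level* of a line is the 2-adic valuation of its number. Let $\mathsf P_\ell$ be the statement that the labels determine a numbering modulo $2^{\ell+1}$ with the following properties.

- (i) On a line of level $c\le\ell$, the counter steps exactly at the transversal lines of level at least $c$. It steps to an odd value exactly at those of level $c$.
- (ii) The absent line just beyond a closed side has level greater than $\ell$.
- (iii) On lines of level less than $\ell$, the counters and bits are given by (4).

**Lemma 5.4.** *If all four sides are closed, the rectangle is a square of side $2^j-1$ labelled by (4). Otherwise, suppose some site is at distance at least $2^{\ell+5}$ from the open sides. Then $\mathsf P_\ell$ holds on the part at distance at least $2^{\ell+2}$ from the open sides.*

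*Proof.* Rules (D1), (D4) and (D5) give $\mathsf P_0$. Assume $\mathsf P_\ell$. By (i) and (D2), a line of level greater than $\ell$ does not step at lines of level at most $\ell$.

Suppose no row has level greater than $\ell$. Then the top and bottom are closed. A column of level greater than $\ell$ would have a constant counter, contrary to (D5). So the rectangle is a closed square of side $2^{\ell+1}-1$. Its counters are determined by (i) and (D5), and its bits by (D2), so they agree with (4). The same applies with rows and columns exchanged.

Otherwise we prove $\mathsf P_{\ell+1}$. At a column of level $\ell$, every row of level $\ell$ has $h=1+2\zeta$, and $\zeta$ is constant on the column. So these rows all carry the same counter. There is a unique refinement of the column numbering modulo $2^{\ell+2}$ for which this counter is $\lfloor x_1/2^\ell\rfloor$ modulo $4$. Refine the row numbering in the same way. Rule (D2) now gives the bits on lines of level $\ell$, which proves (iii).

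Consider a column of level $\ell+1$. Each row of level $\ell$ steps to $2$ there, so $u\equiv\eta$ by (D3). The bit $\eta$ alternates on consecutive rows of level $\ell$, and exactly one row of higher level lies between two such rows. Hence $u$ steps at that row. It steps to an odd value exactly when $\eta$ changes from $0$ to $1$, that is, when the row has level $\ell+1$. By (ii) and the enlarged margin, every row of level greater than $\ell$ under consideration lies between two rows of level $\ell$. This proves (i) for columns, and rows are symmetric.

For a closed left or bottom side, (ii) follows because counters begin at $0$. It follows that a row of level exactly $\ell+1$ exists. At a closed right side its counter is odd. So the last column of level greater than $\ell$ has level $\ell+1$, which gives (ii) there. The top is symmetric. ∎

In particular, no labelling of $\mathbb Z^2$ obeying these rules is periodic, since a period would be divisible by every power of two.

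**Lemma 5.5.** *On an anchored grid system with at most $n$ sites and $k$ marks, where $n\ge 2$, at most $n^{Ck}$ dyadic layers obey the rules at all unmarked sites.*

*Proof.* As in Lemma 5.3, we may assume the dimension is two. Put $C_0=2^8$. If $\rho(v)\ge C_02^\ell$, Lemma 5.2 gives a rectangle around $v$ whose open sides are at distance $2^{\ell+6}$. Not all its sides are closed, since the component contains a mark. So $\mathsf P_{\ell+1}$ holds near $v$ and assigns to it a *phase* $\theta_\ell(v)\in(\mathbb Z/2^{\ell+2})^2$, its pair of line numbers.

The phase increases by $e_i$ along $s_i$ and reduces to $\theta_{\ell-1}$. Given $\theta_\ell(v)$, the labels within distance $2^\ell$ of $v$ have at most $C$ possibilities. Indeed, lines of level at most $\ell$ are determined by (iii). There are boundedly many other lines, and their counters step only where they meet each other.

Put $C_1=C_0+1$, and let the $\ell$-th *shell* be $\{C_12^\ell\le\rho<C_12^{\ell+1}\}$. By Lemma 5.2, only $O(k)$ sites have $\rho<2C_1$. We specify their labels, and $\theta_0$ on shell $0$, directly.

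For $v=s^\xi z$ in shell $\ell\ge1$, as in Lemma 5.2, round both coordinates of $\xi$ toward zero to multiples of $2^{\ell-1}$. This gives a site $v'$ on a shortest path from the marks to $v$. It is within distance $2^\ell$ of $v$, and $\rho(v')\ge C_02^\ell$. At most $Ck$ sites $v'$ arise, and they do not depend on the labels.

Suppose $\theta_{\ell-1}$ is known on shell $\ell-1$. A shortest path from $v'$ to the marks meets that shell, so $\theta_{\ell-1}(v')$ is known. This leaves four choices for $\theta_\ell(v')$. Thus $C^k$ choices determine both $\theta_\ell$ and the labels on shell $\ell$. There are $O(\log n)$ shells. ∎

### 5.5 Rigidity and counting

In any configuration, call a component for the inner links a *block*, and a component for the shift links a *cube*.

**Lemma 5.6.** *A block of correct sites is a box $\{1,\dots,p\}^N$ with $p=2^j-1$. It holds the data of a cell, which the machine accepts at time $p$. Its layers 1–5 are determined by $p$ and the name of the cell. Two such blocks joined by a link have the same $p$, are joined face to face, and name the corresponding adjacent cells.*

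*Proof.* Apply part 3 of Lemma 5.2. By (R3), every finite path orbit of $s_1$ or $s_i$ contains a zero of the $i$-th diagonal. Following the zeros along $s_1s_i$ in both directions shows that if one of these two axes is bounded, then both are, with equal lengths. So either the block is a box with equal sides, or every $s_i$ is a permutation. In the second case the dyadic layer would lift to a periodic labelling of $\mathbb Z^2$, which is impossible.

Lemma 5.4 gives $p=2^j-1$ and fixes the dyadic layer. Rule (R3) fixes the diagonals, and (R4) shows that the registers hold well-defined integers. By (R5), layer 4 is the run of the machine on these integers and the constants. The run accepts at time $p$, so the input is the data of a cell. The last statement follows from (R1) and (R4). ∎

*Proof of Proposition 4.2.* Consider a cube of correct sites. By Lemma 5.6, its blocks share the same $K,Q,p$, and the index $z_i$ increases by one across each wall link along axis $i$. By (R2), the cube ends exactly at the faces of cells on the boundary of $Q$. Part 3 of Lemma 5.2 and (R6) show that it is a box of side $Kp$, labelled as described in Section 4.2. It contains exactly one origin.

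If all sites are correct, the mirror links join its face $F$, by the identity, to a cube with parameters $K,\sigma_F(Q),p$. Since $\mathcal M$ is connected, all $q$ values of $Q$ occur. So $(K,p)$ is admissible and there are at least $q$ origins. Equality means that each $Q$ occurs once, and then the configuration is a model. ∎

*Proof of Proposition 4.3.* A cube without marks would contain an origin, by the preceding proof. Origins are marked, so the grid system $(S_i)$ is anchored. We describe the configuration in three stages, each with $n^{Ck}$ choices.

First specify the system $(S_i)$ and layer 7, by Lemma 5.3. Layer 6 is determined by its values at the marks and their neighbors. At unmarked sites, $t_F$ is defined exactly where the corresponding shift is not. By Lemma 5.3 these sites form $O(k)$ connected unmarked pieces of leaves. On each piece, (R1) determines $t_F$ from one value. Specify these values, and all labels and links at the marks.

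Next let $U$ be the union of the blocks that contain marks. With its inner links it is an anchored grid system. Specify it abstractly, with layers 1–5, by Lemmas 5.3 and 5.5. Its inclusion in the configuration commutes with the shifts, so it is determined by the images of the marks.

Every block outside $U$ is described by Lemma 5.6. Only $O(k)$ of these blocks are joined to $U$ by a shift link. Indeed, such a link starts at a mark or in one of $O(k)$ unmarked pieces of leaves of $U$, by part 1 of Lemma 5.3. By (R1), the links in a given direction from one piece all end in a single block.

For each of these $O(k)$ blocks, specify its lowest corner, its side $p$ and its name. Each of the three has at most $n$ possible values. Every other block outside $U$ is reached from one of these through a chain of adjacent blocks outside $U$. Along the chain, Lemma 5.6 determines the position, side, name and labels of each block from those of the previous one. This determines the configuration. ∎

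### 5.6 Reading the labels from curvature

We first compute the curvatures near a hub. Suppose a vertex $x$ of degree $\nu\ge100J$ forms a clique with $l=\nu-j$ mates that have no other neighbors, where $2\le j\le J$. An edge between two mates has curvature $1-1/l$. An edge from $x$ to a mate $y$ has curvature
$$\kappa(x,y)=1-\frac{2j+1}\nu+\frac1l\in\Big(\frac12,\,1-\frac1l\Big). \tag{7}$$
To see this, leave the common mass in place. Move mass $1/l$ from the $j$ outside neighbors to $x$, and move the rest of their mass and the mass at $y$ to the other mates. This plan is optimal, as shown by the 1-Lipschitz function equal to $2$ on the outside neighbors, $1$ on $x$ and $y$, and $0$ on the other mates.

If two such vertices $x,\tilde x$, of degrees $\nu,\tilde\nu$, are adjacent, then
$$\frac2{\tilde\nu}\le\kappa(x,\tilde x)+2-\frac{2+\#(x,\tilde x)}\nu\le\frac{2J}{\tilde\nu}. \tag{8}$$
For the lower bound, send the mass of $m_x$ at $\tilde x$ and at the common neighbors to the mates of $\tilde x$. Supply the mass of $m_{\tilde x}$ at $x$ from the mates of $x$. All other mass moves distance at most $3$. For the upper bound, use the distance to the mates of $\tilde x$, truncated at $3$. Its mean under $m_x$ is $3-(2+\#(x,\tilde x))/\nu$, and its mean under $m_{\tilde x}$ is at most $2J/\tilde\nu$.

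So in a model graph the edges between hubs have negative curvature, and all other edges have positive curvature. Adjacent hubs have degrees $\nu<\tilde\nu$ with $\tilde\nu\ge10J\nu$. By (8), the curvature of their edge determines first $\nu$, then the number of triangles, and then $\tilde\nu$ up to a factor $J$. A hub of type $\tau''$ is adjacent only to hubs of types $\tau$ and $\tau'$. Hence each negative curvature value in a model graph determines the pair of types and the number of triangles.

*Proof of Proposition 4.4.* In a model graph, the multiset of a vertex shows whether it is a hub and, through the degree, gives its type. So $H=q$.

Now let $G$ have no bad vertices. Call a vertex a hub if it has an edge of negative curvature, and give it the type indicated by its degree. We recover the three steps of Section 4.4 in reverse order.

*Step 1: vertices that are not hubs.* Such a vertex $y$ has some degree $l$ and exactly $l-1$ edges of curvature $1-1/l$. By (1), the other ends of these edges have the same closed neighborhood as $y$. So this neighborhood is a clique, and only the remaining neighbor $x$ can have edges leaving it. It does have such edges, since $\kappa(x,y)\ne1-1/l$. Thus $x$ has at least two neighbors of smaller degree. By what we just showed, this is impossible unless $x$ is a hub.

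*Step 2: the clique of a hub.* A hub $x$ of type $\tau$ has $l_\tau$ positive edges, each with the value (7). Suppose one of them leads to another hub. The two types cannot be equal, by (1), because $1/l_\tau\notin\nu_\tau^{-1}\mathbb Z$. If they differ, let $\nu$ be the larger degree. The degrees differ by more than $2J+1$, so (1) gives $\kappa<1-(2J+1)/\nu$, contrary to (7).

So every positive edge at $x$ leads into a clique from Step 1 that is attached at $x$. By (1) and (7), such a clique contains more than half of the neighbors of $x$. There is therefore exactly one, and it has $l_\tau$ mates.

*Step 3: edges between hubs.* The curvature of such an edge belongs to the multisets of both ends. It is thus a model value, and both ends have types in the pair that it determines. Suppose the two types were equal. If both are the type of smaller degree $\nu$, then (1) fails, since by (8) the model value is not in $\nu^{-1}\mathbb Z$. If both are the type of larger degree, (8) makes $\kappa+2$ smaller than in the model. So the types are those of the model, and by (8) so is the number of triangles.

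Each hub therefore has the same neighbor types as some model hub of its type, with the same number of triangles on each edge. In particular, the primed hubs form one pendant triangle at each unprimed hub. Remove them and all mates.

*Step 4: the colored graph.* Regard the type $\tau(x)$ as a rooted graph whose vertices are colors, and give $x$ the color of the root. By Step 3, the closed neighborhood $B_x$ of $x$ has exactly one vertex of each color in $\tau(x)$.

For adjacent $x,y$, the types $\tau(x),\tau(y)$ also belong to adjacent hubs of a model. There, colors are distinct within distance $3r$. So the number of triangles on the edge is two less than the number of colors common to $\tau(x)$ and $\tau(y)$. The number of triangles is the same in $G$. Hence every common color is carried by the same vertex in $B_x$ and in $B_y$.

Call $xy$ a *short edge* if the color of $y$ is adjacent to the root in $\tau(x)$. Comparison with the model pair shows that this relation is symmetric. It also shows that a color of $\tau(x)$ is adjacent to the color of $y$ in $\tau(x)$ exactly when it is adjacent to the root in $\tau(y)$. By the previous paragraph, the short edges inside $B_x$ form a copy of $\tau(x)$. If $y$ is at distance less than $r$ from the root in this copy, all its short neighbors have colors in $\tau(x)$, and so lie in $B_x$.

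Thus, in the graph $\Lambda$ of short edges, the $r$-ball of $x$ is $B_x$ and is isomorphic to $\tau(x)$. By the choice of $r$, $\Lambda$ is the star graph of a configuration in which every site is correct. The graph $G$ is obtained from it as in Section 4.4, and $H$ counts its origins. This proves part 1.

For part 2, let $H(G)\le k$. The conclusions of Steps 1–4 at a vertex use only that the vertices within a bounded distance of it are good. So outside a bounded neighborhood of the at most $k$ bad vertices, $G$ decomposes into stars with their triangles and cliques. Take as sites the stars that lie entirely outside this neighborhood, with the links between them. Mark the origins, and all sites within a sufficiently large constant distance of a missing link.

There are $O(k)$ marks, and all unmarked sites are correct. The configuration determines the subgraph of $G$ induced on the vertices belonging to unmarked sites. Since degrees are bounded, there are only $O(k)$ other vertices. They and their edges can be specified in $n^{Ck}$ ways. ∎
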